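\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainagain}{Theorem \ref{main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\ER}{\exists^{\R}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\claim}[1]{\par\medskip\textbf{Claim #1.}}
\newcommand{\claimproof}[1]{\par\medskip\textbf{Proof of Claim #1.}}
\newcommand{\claimdone}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title[Fast clubs and universally Baire sets]{Fast clubs and non-productive classes of universally Baire sets}
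\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relative to large cardinals, it is consistent that there is a set $A$ such that every set of reals in $L(A,\R)$ is universally Baire, while $A$ is not determined and a projective statement about $A$ is not generically absolute. So a class of universally Baire sets closed under complements and projections need not be productive.
\end{abstract}

\maketitle

\section{Introduction}

A universally Baire set $A$, in the sense of Feng, Magidor and Woodin \cite{FMW}, has a canonical extension $A^g$ to every generic extension $V[g]$. Under large cardinals these extensions preserve everything that can be said about $A$ with real quantifiers.

\begin{theorem}[Martin--Steel, Woodin; see \cite{Larson, Steel}]\label{woodin}
Assume that there is a proper class of Woodin cardinals, and let $A$ be universally Baire. Then all sets of reals in $L(A,\R)$ are universally Baire and determined, and
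\[
(V_{\omega+1},\in,A)\prec(V[g]_{\omega+1},\in,A^g)
\]
for every set generic $g$.
\end{theorem}

For $L(\R)$, Tanno obtained universal Baireness from properties of stationary towers alone.

\begin{theorem}[Tanno \cite{Tanno}]\label{tanno}
Let $\lambda$ be inaccessible. Assume that for unboundedly many successor cardinals $\kappa<\lambda$, the $\kappa$-complete stationary tower is presaturated at height $\lambda$ and at unboundedly many inaccessible heights below $\lambda$. Then the sets of reals in $L(\R)$ are all $\lambda$-universally Baire.
\end{theorem}

The proof of Theorem \ref{tanno}, which follows Woodin's method, passes from generic absoluteness to a club of ``good'' countable hulls, and from this club to trees. Feng, Magidor and Woodin asked about the opposite direction, from universal Baireness to absoluteness \cite[Questions 1 and 3]{FMW}; see also Wilson \cite{Wilson}. The issue is whether canonical extensions commute with projections. Asper\'o and Schindler call a class of universally Baire sets \emph{productive} if it is closed under complements and projections and this commutation holds. They relate the notion to the questions just mentioned \cite[Section 2]{AS}, and it is used in the study of Woodin's axiom $(*)$ and its relatives \cite{AS, SY}.

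For a single set the commutation can fail for trivial reasons. In $L$, a $\Pi^1_1$ relation witnessing that every real is constructible is an example. But $L$ has projective sets without the Baire property. The problem is whether productivity follows when \emph{all} sets projective in the given one are universally Baire.

We show that it does not follow, even if all sets of reals in $L(A,\R)$ are universally Baire. The guessing sequences in the next statement are a form of $\diamondsuit^*$, given in Definition \ref{guessing}.

\begin{theorem}\label{main}
Let $M$ be an inner model of $\mathrm{ZF+DC+AD}$ containing all reals. Suppose that the sets of reals in $M$ form a productive class of cardinality $\aleph_1$, and that there is a guessing sequence. Then there is $A\subseteq\R^2$ with the following properties.
\begin{enumerate}
\item Every set of reals in $L(A,\R)$ is universally Baire.
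\item The statement $\forall w\,\exists v\,(w,v)\in A$ is true, but it is false for $A^g$ in every generic extension $V[g]$ in which $\omega_1^V$ is countable.
\item The game on $\omega$ in which I plays $w$, II plays $v$, and II wins if $(w,v)\in A$, is not determined.
\end{enumerate}
Moreover, every set of reals is projective in a pair of such sets.
\end{theorem}

\begin{theorem}\label{model}
Assume that there are infinitely many Woodin cardinals below a measurable cardinal. Then the hypotheses of Theorem \ref{main}, with $M=L(\R)$, hold in a transitive model of $\mathrm{ZFC}$.
\end{theorem}

This settles the productivity problem for general pointclasses. It also shows that the universal Baireness in the conclusion of Theorem \ref{woodin} implies neither the determinacy nor the absoluteness. Our set $A$ is not projective, and the cases of the projective sets and of the class of all universally Baire sets are not decided here.

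We keep from \cite{Tanno} the construction of trees from good hulls, but our hulls are good for another reason. The set $A$ codes a club $C\subseteq\omega_1$ which is generic over $M$. A countable hull $N$ sees $C$ only up to $\alpha=N\cap\omega_1$. By a Prikry property, which takes the place of the homogeneity of the L\'evy collapse, this initial segment is enough to evaluate any statement of $M[C]$ about a real generic over the collapse of $N$. If $C$ grows fast enough above $\alpha$, then the evaluation is correct, and we get trees. The same growth hides the next point of $C$ from $N$, and so the canonical extension of $C$ is bounded.

Several ingredients come from earlier work. The forcing is a version of Henle's Radin-like forcing \cite{Henle}. That forcings of this size destroy AD is a theorem of Chan--Jackson \cite{CJ} and Ikegami--Trang \cite{IT}. The model for Theorem \ref{model} is built by Woodin's method of condensation for term relations; compare his Axiom of Strong Condensation \cite{Woodin}. The closest earlier use of objects hidden from countable hulls is the construction of uncountable thin universally Baire sets by Schindler and Wilson \cite{SW}. The new point is that the hidden object can be chosen so that everything constructible from it and the reals stays universally Baire.

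Here is the plan of the paper.

Section 2 reviews canonical extensions and defines guessing sequences.

Section 3 introduces the forcing and proves its Prikry property.

Section 4 proves Theorem \ref{model}. The later sections do not depend on it.

Section 5 constructs generic clubs which grow fast relative to a guessing sequence.

Section 6 proves the main lemma, Lemma \ref{mainlemma}, and then Theorem \ref{main}. Section 7 lists what remains open.

\section{Preliminaries}

We work in ZFC, and refer to Jech \cite{Jech} and Moschovakis \cite{Mos} for background. Reals are elements of $\omega^\omega$, and a set of reals is a subset of some $\R^k$. When convenient, $\R^k$ and $\R^\omega$ are identified with $\R$ by recursive homeomorphisms. For $B\subseteq\R^{k+1}$ we put $\ER B=\{x\mid\exists y\,(x,y)\in B\}$.

For a tree $T$ on $\omega^k\times X$, $[T]$ is the set of its branches and $p[T]$ is the projection of $[T]$ to $\R^k$. Each of the statements
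\[
x\in p[T],\qquad \exists y\,(x,y)\in p[T],\qquad p[S]\cap p[T]\neq\emptyset
\]
says that some tree is ill-founded. So they are absolute between transitive models of ZFC containing the parameters.

\begin{definition}
A set of reals $A$ is \emph{$\lambda$-universally Baire} if there are trees $S$ and $T$ which project to $A$ and to its complement, and whose projections cover the reals after any forcing of size less than $\lambda$. If $g$ is generic for such a forcing, then $A^g$ denotes $p[S]^{V[g]}$. We call $A$ \emph{universally Baire} if such trees exist for each $\lambda$.
\end{definition}

The three lemmas of this section are standard.

\begin{lemma}\label{basic}
Let $g$ be generic for a forcing of size less than $\lambda$.
\begin{enumerate}
\item If $A$ is $\lambda$-universally Baire and $U\in V$ is a tree with $p[U]\subseteq A$ in $V$, then $p[U]\subseteq A^g$ in $V[g]$. Hence $A^g$ does not depend on the trees, $A^g\cap V=A$, and the map $A\mapsto A^g$ preserves inclusions.
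\item The $\lambda$-universally Baire sets are closed under complements, countable unions, countable intersections and continuous preimages, and $A\mapsto A^g$ commutes with these operations.
\item Analytic and coanalytic sets are universally Baire, and their extensions are given by the same definitions.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $S,T$ be trees for $A$. Then $p[U]\cap p[T]=\emptyset$ remains true in $V[g]$. For (2), unions, intersections and preimages of projections are computed by operations on trees which work in every model. Apply the operation to the trees for the sets and the dual operation to the trees for the complements. For (3), use a tree on $\omega\times\omega$ and the corresponding Shoenfield tree.
\end{proof}

In particular, if a set built from $\lambda$-universally Baire sets by the operations in (2) is empty, then so is the set built in the same way from their extensions. Also, by (1), $\ER(B^g)\subseteq(\ER B)^g$ whenever $B$ and $\ER B$ are $\lambda$-universally Baire.

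\begin{definition}
A class $\Gamma$ of universally Baire sets is \emph{projectively closed} if it contains the Borel sets and is closed under complements, finite unions, continuous preimages and $\ER$. It is \emph{productive} if in addition
\[
(\ER B)^g=\ER(B^g)
\]
for all $B\in\Gamma$ and all set generic $g$.
\end{definition}

In \cite{AS} only closure under complements and projections is required. The difference does not matter for us, since our classes consist of all sets of reals in an inner model containing $\R$. If $A$ belongs to a productive class, then induction on formulas gives the elementarity displayed in Theorem \ref{woodin}.

\begin{lemma}\label{collapse}
Suppose that for arbitrarily large $\xi$ there are trees $S,T$ such that $p[S]\subseteq A$, $p[T]\cap A=\emptyset$, and $\Coll(\omega,\xi)$ forces $p[S]\cup p[T]=\R$. Then $A$ is universally Baire. Likewise, it is enough to verify productivity for the posets $\Coll(\omega,\xi)$.
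\end{lemma}

\begin{proof}
If $|\QQ|\leq\xi$, then $\QQ\times\Coll(\omega,\xi)$ is forcing equivalent to $\Coll(\omega,\xi)$. The statements $x\in p[S]\cup p[T]$ and $\exists y\,(x,y)\in p[U]$ pass down from the extension by the product to the extension by $\QQ$, and to $V$, whenever $x$ lies in the smaller model.
\end{proof}

\begin{lemma}\label{unif}
Let $B\subseteq\R^2$ be $\lambda$-universally Baire and let $f\colon\ER B\to\R$ uniformize $B$. Suppose that all the sets
\[
B_{k,m}=\{x\in\ER B\mid f(x)(k)=m\}
\]
are $\lambda$-universally Baire. Let $g$ be generic for a forcing of size less than $\lambda$, and let $x\in(\ER B)^g$. Then there is a unique real $y$ such that $x\in B_{k,y(k)}^g$ for all $k$, and this $y$ satisfies $(x,y)\in B^g$.
\end{lemma}

\begin{proof}
For each $k$, $\ER B$ is the disjoint union of the sets $B_{k,m}$, and $\{(x,y)\mid\forall k\ x\in B_{k,y(k)}\}\subseteq B$. Both facts pass to $V[g]$ by Lemma \ref{basic}.
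\end{proof}

Let $\WO$ be the set of reals coding wellorders of subsets of $\omega$, and let $|w|$ be the order type of $w\in\WO$. For $\xi<\omega_1$ the set $\{w\in\WO\mid |w|\leq\xi\}$ is Borel. See \cite{Jech} for the next two facts.

\begin{fact}[Boundedness]\label{bounded}
If $Z\subseteq\WO$ is analytic, then $\{|w|\mid w\in Z\}$ is bounded in $\omega_1$.
\end{fact}

\begin{fact}[Kueker]\label{kueker}
If $H$ is uncountable, then for every club of countable subsets of $H$ there is $f\colon[H]^{<\omega}\to H$ such that all countable sets closed under $f$ belong to the club.
\end{fact}

\begin{definition}\label{guessing}
A \emph{guessing sequence} is a sequence $\langle h_\alpha\mid\alpha<\omega_1\rangle$ of countable sets with the following property. For every transitive set $H\supseteq\omega_1$ there are club many countable $N\prec(H,\in)$ such that $N\cap\omega_1$ is an ordinal $\alpha$ and the transitive collapse of $N$ is a subset of $h_\alpha$.
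\end{definition}

Every real belongs to some $h_\alpha$, so the existence of a guessing sequence implies CH.

\section{Fast club forcing}

Throughout this section $M$ is an inner model of $\mathrm{ZF+DC+AD}$ containing all reals. We first code clubs by reals. Then we define the forcing and derive its Prikry property from a partition theorem, as in \cite{Henle}.

We view each real $z$ as a strategy for player II in games on $\omega$, and write $z*w$ for the real which II produces when I plays $w$. The map $(z,w)\mapsto z*w$ is continuous.

\begin{definition}
Let $K=\{z\mid\forall w\in\WO\ (z*w\in\WO)\}$. For $z\in K$, let $D_z$ be the set of nonzero limit ordinals $\delta<\omega_1$ such that
\[
\forall w\in\WO\ (|w|<\delta\Rightarrow|z*w|<\delta).
\]
For a club $D\subseteq\omega_1$, let
\[
A_D=\{(w,v)\mid w\notin\WO\ \text{ or }\ (w,v\in\WO,\ |w|<|v|\text{ and }|v|\in D)\}.
\]
In the \emph{Solovay game} for $D$, I plays $w$, II plays $v$, and II wins if $(w,v)\in A_D$.
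\end{definition}

\begin{lemma}\label{codes}
\begin{enumerate}
\item If $Z\subseteq K$ is analytic, then $\omega_1\cap\bigcap_{z\in Z}D_z$ is a club which belongs to $M$.
\item Player I has no winning strategy in the Solovay game for a club $D$. If $z$ is a winning strategy for II, then $z\in K$ and $D_z\subseteq D$.
\item Every club in $M$ contains $D_z$ for some $z\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\xi<\omega_1$, the set $\{z*w\mid z\in Z,\ w\in\WO,\ |w|\leq\xi\}$ is an analytic subset of $\WO$. Let $b(\xi)<\omega_1$ bound its order types. Every nonzero limit ordinal closed under $b$ lies in the intersection, which is therefore unbounded. It is clearly closed. It belongs to $M$ because it is definable over the hereditarily countable sets from a code for $Z$.

(2) The possible plays of a winning strategy for I would form an analytic subset of $\WO$. By Fact \ref{bounded}, II could defeat it by playing a code for a large element of $D$. If $z$ wins for II, then clearly $z\in K$. Every $\delta\in D_z$ is a limit of elements of $D$, so $\delta\in D$.

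(3) This follows from (2) and AD in $M$.
\end{proof}

\begin{definition}
A \emph{stem} is a nonempty closed bounded subset of $\omega_1$ consisting of nonzero limit ordinals. Let $\PP$ be the set of pairs $(c,z)$ such that $c$ is a stem and $z\in K$. We put $(d,y)\leq(c,z)$ if
\begin{itemize}
\item $c$ is an initial segment of $d$,
\item $d\setminus c\subseteq D_z$ and $D_y\subseteq D_z$.
\end{itemize}
For a club $C\subseteq\omega_1$, let
\[
G(C)=\{(c,z)\in\PP\mid c\text{ is an initial segment of }C\text{ and }C\setminus c\subseteq D_z\}.
\]
\end{definition}

The preorder $\PP$ belongs to $M$.

\begin{lemma}\label{poset}
\begin{enumerate}
\item If $(c,z)\in\PP$ and $D\in M$ is a club, then there is $(c,y)\leq(c,z)$ with $D_y\subseteq D$.
\item A decreasing sequence in $\PP$ of countable length has a lower bound whose stem is the closure of the union of the stems.
\item Any two elements of $G(C)$ are compatible.
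\item If $G\in V$ is a $\PP$-generic filter over $M$ and $C$ is the union of its stems, then $C$ is a club and $G=G(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma \ref{codes}(3) to $D\cap D_z$. For (2), the second coordinates form a countable set $Z$, so Lemma \ref{codes} gives $y$ with $D_y\subseteq\bigcap_{z\in Z}D_z$. If the closure adds a point to the union of the stems, then that point lies in each $D_z$, $z\in Z$, because these sets are closed.

For (3), let $(c,z),(d,y)\in G(C)$ with $c\subseteq d$. If $D_{y'}\subseteq D_z\cap D_y$, then $(d,y')$ extends both. In (4), $C$ is unbounded by density, and it is closed since the stems are closed initial segments of it. The definition of the order gives $G\subseteq G(C)$. A condition compatible with all elements of a generic filter belongs to that filter, so (3) gives equality.
\end{proof}

A function $f\colon\omega_1\to\omega_1$ is of the \emph{correct type} if
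\begin{itemize}
\item $f(\xi)>\sup_{\eta<\xi}f(\eta)$ for all $\xi$, and
\item there is a function assigning to each $\xi$ a strictly increasing $\omega$-sequence cofinal in $f(\xi)$.
\end{itemize}
The next fact is the strong partition property of $\omega_1$ in its club form; see Jackson \cite{Jackson}.

\begin{fact}[Martin]\label{martin}
Assume $\mathrm{ZF+DC+AD}$. For every coloring of the functions of the correct type with two colors, there is a club $D\subseteq\omega_1$ such that all $f\colon\omega_1\to D$ of the correct type have the same color.
\end{fact}

\begin{theorem}\label{prikry}
In $M$, for every stem $c$ and every sentence $\phi$ of the forcing language, there is $z\in K$ such that $(c,z)$ decides $\phi$.
\end{theorem}

\begin{proof}
We argue in $M$. For $f$ of the correct type, let $C_f$ consist of $c$ together with the part of the closure of $\ran(f)$ above $\max c$. Give $f$ the color $1$ if some element of $G(C_f)$ forces $\phi$, and the color $0$ otherwise. By Fact \ref{martin} and Lemma \ref{codes}, there is $z\in K$ such that $D_z$ is homogeneous and $\min D_z>\max c$.

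\claim{1} For every $(d,y)\leq(c,z)$ there is $f\colon\omega_1\to D_z$ of the correct type with $(d,y)\in G(C_f)$.

\claimproof{1} Let $D'$ be the set of limit points of $D_y$ above $\max d$. Then $C'=(d\setminus c)\cup D'$ is a club contained in $D_z$. Let $f$ enumerate the isolated points of $C'$ in increasing order. Then $f(\xi)>\sup_{\eta<\xi}f(\eta)$ for all $\xi$, and the closure of $\ran(f)$ is $C'$. So $C_f=d\cup D'$ and $(d,y)\in G(C_f)$.

It remains to assign cofinal sequences. If $f(\xi)>\min D'$, then $f(\xi)$ is the supremum of the first $\omega$ elements of $D_y$ above $\max(D'\cap f(\xi))$. The other values of $f$ are limit ordinals not exceeding $\min D'$. One enumeration of this countable ordinal provides cofinal sequences for all of them. \claimdone

Suppose that $(c,z)$ has extensions $q_1\Vdash\phi$ and $q_0\Vdash\neg\phi$. Take $f_1$ and $f_0$ for them by Claim 1. Then $f_1$ has color $1$. By Lemma \ref{poset}(3), every element of $G(C_{f_0})$ is compatible with $q_0$, so $f_0$ has color $0$. This contradicts homogeneity.
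\end{proof}

\section{Woodin cardinals give a model of the hypotheses}

This section contains the proof of Theorem \ref{model}. Fix a limit $\lambda$ of Woodin cardinals with a measurable cardinal above it. We use the following results, for which see \cite{Larson} and \cite{Steel}.

\begin{fact}\label{lc}
\begin{enumerate}
\item \emph{(Martin--Steel, Woodin)} The $\lambda$-universally Baire sets are closed under $\ER$. They include all sets of reals in $L(\R)$, and $L(\R)\models\mathrm{AD}$.
\item \emph{(Steel)} Every $\lambda$-universally Baire set has a scale such that the prewellorder of each norm is $\lambda$-universally Baire.
\end{enumerate}
\end{fact}

The graph of the uniformizing function given by a scale is obtained from these prewellorders by real quantifiers and countable Boolean operations \cite[Section 4E]{Mos}. So every $\lambda$-universally Baire $B\subseteq\R^2$ has a uniformization as in Lemma \ref{unif}.

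Because of the measurable cardinal, $\R^\#$ exists. Let $I$ be the associated proper class of ordinals, which are indiscernible in $L(\R)$ for formulas with real parameters. For each formula $\phi$, let
\[
R_\phi=\{\bar x\in\R^k\mid L(\R)\models\phi(\bar x,\bar\iota)\},
\]
where $\bar\iota$ is any increasing tuple from $I$ of the right length. Take a sequence $\langle A_n\mid n<\omega\rangle$ of $\lambda$-universally Baire sets which lists every $R_\phi$ and, for each $n$, also lists
\begin{itemize}
\item the complement of $A_n$,
\item the prewellorders $\leq_{n,i}$, $i<\omega$, of a scale on $A_n$,
\item the sets $(A_n)_{k,m}$ of Lemma \ref{unif} for a uniformization of $A_n$, viewed as a subset of $\R^2$.
\end{itemize}
We index the sets by formal terms in these operations, allowing repetitions. Then all the indices just mentioned are computed recursively from $\phi,n,i,k,m$.

Fix an inaccessible $\kappa<\lambda$. For infinite $\xi<\kappa$ let $\QQ_\xi=\Coll(\omega,\xi)$. A \emph{$\xi$-name} is a set $\tau\subseteq\QQ_\xi\times\omega\times\omega$ such that for every $k$,
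\begin{itemize}
\item $\{q\mid\exists m\ (q,k,m)\in\tau\}$ is dense, and
\item if $(q,k,m),(q',k,m')\in\tau$ and $m\neq m'$, then $q$ and $q'$ are incompatible.
\end{itemize}
This notion is absolute. A generic $g$ interprets $\tau$ as a real $\tau^g$, and every real of the extension has this form. Define
\[
F=\{(n,\xi,\tau,q)\mid\omega\leq\xi<\kappa,\ \tau\text{ is a $\xi$-name, and }q\Vdash_{\QQ_\xi}\tau^{\dot g}\in A_n^{\dot g}\},
\]
and let $W=L_\kappa[F]$. Then $W$ satisfies ZFC in the language with a predicate for $F\cap W$. We show that $W$ is the required model.

If $g\subseteq\QQ_\xi$ is generic over $V$ and $\tau\in W$ is a $\xi$-name, then
\[
\tau^g\in A_n^g\iff\exists q\in g\ (n,\xi,\tau,q)\in F.
\]
Hence $\langle A_n^g\cap W[g]\mid n<\omega\rangle$ belongs to $W[g]$, and it has a name which is definable from $\xi$ over $(W,\in,F)$, uniformly in $\xi$. Using names for ground model reals, we also get $\langle A_n\cap W\mid n<\omega\rangle\in W$. Note that a statement is forced by $q$ over $W$ as soon as it holds in $W[g]$ for all $V$-generic $g$ containing $q$.

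\begin{lemma}\label{trees}
There is a map $(n,\xi)\mapsto U_{n,\xi}\in W$, definable over $(W,\in,F)$ without parameters, such that $U_{n,\xi}$ is a tree on $\omega\times\kappa$ and
\begin{enumerate}
\item $p[U_{n,\xi}]\subseteq A_n$ in $V$,
\item $p[U_{n,\xi}]\cap W[g]=A_n^g\cap W[g]$ for every $V$-generic $g\subseteq\QQ_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\subseteq\QQ_\xi$ be generic over $V$. The following hold in $V[g]$.
\begin{enumerate}
\item[(a)] Each $\leq_{n,i}^g$ is a prewellorder of $A_n^g$.
\item[(b)] Suppose that $x_j\in A_n^g$ and $x_j\res j=x\res j$ for all $j$, and that $x_j\leq_{n,i}^g x_{j'}$ whenever $j,j'>i$. Then $x\in A_n^g$.
\end{enumerate}
Indeed, the corresponding statements hold in $V$. They assert the emptiness of certain subsets of $\R^\omega$ built by the operations of Lemma \ref{basic}(2), so they are preserved.

For $x\in A_n^g\cap W[g]$, let $\rho_i(x)$ be the rank of $x$ in the restriction of $\leq_{n,i}^g$ to $W[g]$. Put
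\[
U=\{(x\res j,\langle\rho_0(x),\dots,\rho_{j-1}(x)\rangle)\mid x\in A_n^g\cap W[g],\ j<\omega\}.
\]
Clearly $A_n^g\cap W[g]\subseteq p[U]$, and (b) gives $p[U]\subseteq A_n^g$ in $V[g]$.

The tree $U$ has a name $\dot U\in W$, uniformly definable from $n$ and $\xi$. The weak homogeneity of $\QQ_\xi$ is witnessed by automorphisms in $W$. Applying one of them to $g$ does not change $V[g]$, $W[g]$ or any $A_m^g$, so it does not change $U$. Thus $U=\{s\mid\ \Vdash\check s\in\dot U\}$, and we take this set as $U_{n,\xi}$. Finally, (1) holds because $A_n^g\cap V=A_n$.
\end{proof}

\begin{lemma}\label{condensation}
If $N\prec(W,\in,F)$ is countable, then its transitive collapse is $L_\gamma[F]$ for some $\gamma$.
\end{lemma}

\begin{proof}
Let $\pi\colon N\to\bar N$ be the collapse and let $\bar F=\pi[F\cap N]$. Then $\bar N=L_\gamma[\bar F]$ for some $\gamma$, so we need only show that $\bar F=F\cap\bar N$. The elements of both sets are tuples $(n,\bar\xi,\tau,q)\in\bar N$ in which $\tau$ is a $\bar\xi$-name and $q\in\QQ_{\bar\xi}$. Fix such a tuple and let $\xi=\pi^{-1}(\bar\xi)$.

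Suppose that the tuple is in $\bar F$, and let $\bar U=\pi(U_{n,\xi})$. By Lemma \ref{trees}(2) and elementarity, $q$ forces $\tau^{\dot g}\in p[\bar U]$ over $\bar N$. The map $\pi^{-1}$ sends branches of $\bar U$ to branches of $U_{n,\xi}$, so $p[\bar U]\subseteq A_n$ in $V$. Let $g\ni q$ be generic over $V$. Then $g$ is generic over $\bar N$, and so $\tau^g\in p[\bar U]\subseteq A_n^g$ by Lemma \ref{basic}(1). Thus the tuple is in $F$.

Suppose that the tuple is not in $\bar F$. Let $A_{n'}$ be the complement of $A_n$. By elementarity there is $q'\leq q$ with $(n',\bar\xi,\tau,q')\in\bar F$. By the previous paragraph this tuple is in $F$. Hence $(n,\bar\xi,\tau,q)\notin F$.
\end{proof}

\begin{lemma}\label{Wguess}
There is a guessing sequence in $W$.
\end{lemma}

\begin{proof}
Since $\kappa$ is inaccessible, $(L_\theta[F],\in,F)\prec(W,\in,F)$ for unboundedly many $\theta<\kappa$. These structures belong to $W$. In the rest of the proof, countability and $\omega_1$ are understood in the sense of $W$.

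For $\alpha<\omega_1$, let $\beta(\alpha)$ be least such that $L_{\beta(\alpha)}[F]$ contains an injection of $\alpha$ into $\omega$. Apply Lemma \ref{condensation} to a countable hull of one of the above structures which contains such an injection. This shows that $\beta(\alpha)<\omega_1$. Let $h_\alpha=L_{\beta(\alpha)}[F]$.

Let $H\supseteq\omega_1$ be a transitive set in $W$, and choose $\theta$ as above with $H\in L_\theta[F]$. Suppose that $N'\prec(L_\theta[F],\in,F)$ is countable, $H\in N'$, and $\alpha=N'\cap\omega_1$. The collapse of $N'$ is some $L_\gamma[F]$ in which $\alpha$ is uncountable. So $\gamma<\beta(\alpha)$. Since $H$ is transitive, the collapse of $N'\cap H$ is contained in $L_\gamma[F]\subseteq h_\alpha$. The sets $N'\cap H$ obtained in this way include a club.
\end{proof}

\begin{lemma}\label{WLR}
In $W$, the model $L(\R)$ satisfies $\mathrm{DC+AD}$, and its sets of reals form a productive class of cardinality $\aleph_1$.
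\end{lemma}

\begin{proof}
The real $y$ in Lemma \ref{unif} is computed from $x$ and the extensions of the sets $(A_n)_{k,m}$. So for $V$-generic $g\subseteq\QQ_\xi$ we have
\begin{equation}\label{witness}
x\in(\ER A_n)^g\cap W[g]\ \Longrightarrow\ \exists y\in W[g]\ (x,y)\in A_n^g.
\end{equation}
In the same way,
\begin{equation}\label{witnesszero}
x\in(\ER A_n)\cap W\ \Longrightarrow\ \exists y\in W\ (x,y)\in A_n.
\end{equation}
Let $\mathcal{H}$ be the class of sets definable in $L(\R)$ from elements of $I\cup\R^W$.

\claim{1} $\mathcal{H}\prec L(\R)$ and $\mathcal{H}\cap\R=\R^W$.

\claimproof{1} Suppose that $L(\R)\models\exists a\,\phi(a,x,\bar\iota)$, where $x\in\R^W$. In $L(\R)$ every set is ordinal definable from a real. Consider the set of pairs $(x',y)$ such that, in $L(\R)$, some $a$ ordinal definable from $y$ satisfies $\phi(a,x',\bar\iota)$. It has the form $R_\psi$, so (\ref{witnesszero}) gives $y\in W$ with $(x,y)\in R_\psi$. The least witness $a$ in the canonical wellorder of the sets ordinal definable from $y$ lies in $\mathcal{H}$. This proves elementarity.

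If a real $y$ is the unique solution of $\phi(x,y,\bar\iota)$ with $x\in\R^W$, then $y\in W$ by (\ref{witnesszero}) for $R_\phi$. \claimdone

So $\mathcal{H}$ collapses to $L(\R^W)$. Hence this model satisfies AD, and each of its sets of reals has the form
\[
B=\{\bar x\in W\mid(r,\bar x)\in R_\phi\}
\]
for some $\phi$ and some $r\in\R^W$. Both facts pass to $L(\R)^W=L_\kappa(\R^W)$, which satisfies DC because $W\models\mathrm{ZFC}$. Since $\langle A_n\cap W\mid n<\omega\rangle\in W$ and CH holds in $W$ by Lemma \ref{Wguess}, there are only $\aleph_1$ such sets $B$ in $W$.

Given $B$ and $\xi$, take the trees of Lemma \ref{trees} for $R_\phi$ and for its complement, and form their sections at $r$. By Lemma \ref{collapse} these trees show that $B$ is universally Baire in $W$. For $V$-generic $g\subseteq\QQ_\xi$, the canonical extension of $B$ to $W[g]$ is
\[
\{\bar x\in W[g]\mid(r,\bar x)\in R_\phi^g\}.
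\]
Now $\ER R_\phi$ is again of the form $R_\psi$. By (\ref{witnesszero}), the projection of $B$ in $W$ is the section of $R_\psi\cap W$ at $r$. So its canonical extension is the section of $(\ER R_\phi)^g\cap W[g]$ at $r$. By (\ref{witness}), this is contained in the projection of the canonical extension of $B$, as computed in $W[g]$. The other inclusion always holds, and productivity follows from Lemma \ref{collapse}.
\end{proof}

Lemmas \ref{Wguess} and \ref{WLR} together prove Theorem \ref{model}.

\section{Construction of fast clubs}

From now on we assume the hypotheses of Theorem \ref{main}, and we fix a guessing sequence $\langle h_\alpha\mid\alpha<\omega_1\rangle$. We first collect the club codes which can be read off from $h_\alpha$.

\begin{definition}\label{fast}
For $\alpha<\omega_1$, let $\mathcal{T}_\alpha$ be the set of countable trees $T\in h_\alpha$ on $\omega^3\times\omega_1$ such that $p[T]\subseteq\R^2\times K$. Put
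\[
Z_\alpha=\{z\mid\exists T\in\mathcal{T}_\alpha\ \exists u,x\ (u,x,z)\in p[T]\}.
\]
Let $E_\alpha$ be the set of $\delta<\omega_1$ which lie in $D_z$ for all $z\in Z_\alpha$ and exceed all countable ordinals in $h_\alpha$.

A club $C\subseteq\omega_1$ is \emph{fast} if
\begin{itemize}
\item $C$ is the union of the stems of a $\PP$-generic filter over $M$, and
\item $C\setminus(\alpha+1)\subseteq E_\alpha$ for club many $\alpha<\omega_1$.
\end{itemize}
\end{definition}

Since $\mathcal{T}_\alpha$ is a countable set of countable trees, $Z_\alpha$ is an analytic subset of $K$. By Lemma \ref{codes}(1), each $E_\alpha$ is a club in $M$. We do not claim that the sequence of these clubs is in $M$.

\begin{lemma}\label{pair}
For every $Y\subseteq\omega_1$ there are fast clubs $C_0$ and $C_1$ with the following property. For all $\eta<\omega_1$, we have $\eta\in Y$ if and only if the least element of $C_0\cup C_1$ above the $\eta$-th element of $C_0\cap C_1$ belongs to $C_0$.
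\end{lemma}

\begin{proof}
In $M$ there is a surjection from $\R$ onto $\PP$. As $M$ has only $\aleph_1$ sets of reals, we can list the dense open subsets of $\PP$ in $M$ as $\langle\mathcal{O}_\xi\mid\xi<\omega_1\rangle$.

For $i<2$ we construct a decreasing sequence of conditions $(c^i_\xi,z^i_\xi)$, $\xi<\omega_1$. We write $\delta_\xi=\max(c^0_\xi\cup c^1_\xi)$. Start with any two conditions whose stems are $\{\omega\}$.

Suppose that stage $\xi$ is given. Let $(i,j)=(1,0)$ if $\xi=\omega\cdot\eta$ for some $\eta\notin Y$, and let $(i,j)=(0,1)$ otherwise. We first treat side $i$. By Lemma \ref{poset}(1), shrink the club of $(c^i_\xi,z^i_\xi)$ to a subset of $E_\xi\setminus(\delta_\xi+1)$. Add a point of the new club to the stem, and then extend to a condition $(c^i_{\xi+1},z^i_{\xi+1})\in\mathcal{O}_\xi$. Next do the same on side $j$, using $E_\xi\setminus(\max c^i_{\xi+1}+1)$.

At a limit $\xi$, use Lemma \ref{poset}(2). On both sides the new stem is the union of the earlier stems together with the point $\sup_{\zeta<\xi}\delta_\zeta$.

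Each sequence generates a generic filter over $M$. Let $C_i=\bigcup_\xi c^i_\xi$. The map $\xi\mapsto\delta_\xi$ is increasing and continuous, so $\delta_\alpha=\alpha$ for club many limit ordinals $\alpha$. For such $\alpha$ we have $C_i\setminus(\alpha+1)=C_i\setminus c^i_\alpha\subseteq E_\alpha$. Hence both clubs are fast.

The points added to the two sides at a successor step lie in disjoint intervals. So $C_0\cap C_1=\{\delta_{\omega\cdot\eta}\mid\eta<\omega_1\}$. The next point of $C_0\cup C_1$ above $\delta_{\omega\cdot\eta}$ belongs only to the side which was treated first at stage $\omega\cdot\eta$, and this is side $0$ exactly when $\eta\in Y$.
\end{proof}

\section{Main Theorem}

We recall the statement to be proved.

\begin{mainagain}
Let $M$ be an inner model of $\mathrm{ZF+DC+AD}$ containing all reals. Suppose that the sets of reals in $M$ form a productive class of cardinality $\aleph_1$, and that there is a guessing sequence. Then there is $A\subseteq\R^2$ with the following properties.
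\begin{enumerate}
\item Every set of reals in $L(A,\R)$ is universally Baire.
\item The statement $\forall w\,\exists v\,(w,v)\in A$ is true, but it is false for $A^g$ in every generic extension $V[g]$ in which $\omega_1^V$ is countable.
\item The game on $\omega$ in which I plays $w$, II plays $v$, and II wins if $(w,v)\in A$, is not determined.
\end{enumerate}
Moreover, every set of reals is projective in a pair of such sets.
\end{mainagain}

We will take $A=A_C$ for a fast club $C$. By Lemma \ref{poset}(4), the generic filter of $C$ is $G(C)$. We write $M[C]$ for $M[G(C)]$, which is an inner model of $V$. The proof of the main lemma is modeled on the tree construction in \cite[Section 6]{Tanno} and \cite[Section 3.3]{Larson}.

\begin{lemma}\label{mainlemma}
If $C$ is fast, then every set of reals in $M[C]$ is universally Baire.
\end{lemma}

\begin{proof}
Let $X\subseteq\R$ be in $M[C]$, and let $\dot X\in M$ be a $\PP$-name for it.

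We let each real $u$ code, in a recursive way, a binary relation $<_u$ on $\omega$ and a set $a_u\subseteq\omega$. We say that $u$ \emph{codes the stem} $c$ if
\[
(\omega,<_u,a_u)\cong(\max c,<,c\cap\max c).
\]
A real codes at most one stem. The set $\mathrm{St}$ of reals which code a stem is $\Pi^1_1$: its definition says that $<_u$ is a wellorder with no last element and that $a_u$ is a closed set of limit points of it.

Using the forcing relation of $M$, define
\begin{align*}
B_1&=\{(u,x,z)\mid u\text{ codes a stem }c,\ z\in K,\ (c,z)\Vdash\check x\in\dot X\},\\
B_0&=\{(u,x,z)\mid u\text{ codes a stem }c,\ z\in K,\ (c,z)\Vdash\check x\notin\dot X\}.
\end{align*}
These sets are in $M$, and Theorem \ref{prikry} gives $\ER(B_0\cup B_1)=\mathrm{St}\times\R$.

Fix an uncountable cardinal $\mu$. For $i<2$, let $T_i$ be a tree on $\omega^3\times\nu$, for some ordinal $\nu$, which projects to $B_i$ in $V$ and to $B_i^g$ in every extension $V[g]$ by $\Coll(\omega,\mu)$. By productivity and Lemma \ref{basic}, every such $V[g]$ satisfies
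\begin{equation}\label{total}
\forall u\in\mathrm{St}\ \forall x\ \exists z\ \ (u,x,z)\in p[T_0]\cup p[T_1].
\end{equation}

Let $H=H_\theta$ for a regular $\theta>\omega_1$ with $T_0,T_1\in H$. A countable set $N$ is \emph{good} if $T_0,T_1\in N\prec H$ and, for $\alpha=N\cap\omega_1$,
\begin{itemize}
\item the transitive collapse of $N$ is a subset of $h_\alpha$,
\item $\alpha\in C$ and $C\setminus(\alpha+1)\subseteq E_\alpha$.
\end{itemize}
By Definitions \ref{guessing} and \ref{fast}, club many $N$ are good. By Fact \ref{kueker}, fix $f\colon[H]^{<\omega}\to H$ such that every countable set closed under $f$ is good.

\claim{1} Let $N$ be good, let $\alpha=N\cap\omega_1$, and let $u$ code the stem $C\cap(\alpha+1)$. Suppose that $(u,x,z,b)\in[T_i]$ and $\ran(b)\subseteq N$. Then $x\in X$ if $i=1$, and $x\notin X$ if $i=0$.

\claimproof{1} Let $\pi$ be the collapsing map of $N$, and let $\bar T=\pi(T_i)\in h_\alpha$. Since $\pi^{-1}$ sends branches of $\bar T$ to branches of $T_i$, we have $p[\bar T]\subseteq B_i\subseteq\R^2\times K$. So $\bar T\in\mathcal{T}_\alpha$. Also $(u,x,z,\pi\circ b)\in[\bar T]$, and hence $z\in Z_\alpha$. It follows that
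\[
C\setminus(\alpha+1)\subseteq E_\alpha\subseteq D_z.
\]
Thus the condition $(C\cap(\alpha+1),z)$ belongs to the generic filter $G(C)$. As $(u,x,z)\in B_i$, it forces $\check x\in\dot X$ if $i=1$, and $\check x\notin\dot X$ if $i=0$. \claimdone

We now define the trees. In the next definition $H$, $f$, $C$ and $\omega_1^V$ always denote the objects of $V$, also when we work in a generic extension. An \emph{$i$-certificate} for a real $x$ is a tuple $(u,z,b,e,k)$, with $u,z\in\R$, $b,e\in H^\omega$ and $k\in(\omega_1^V)^\omega$, such that
\begin{enumerate}
\item[(a)] $(u,x,z,b)\in[T_i]$,
\item[(b)] $\ran(e)$ is closed under $f$ and includes $\ran(b)$,
\item[(c)] $\ran(k)=\ran(e)\cap\omega_1^V$,
\item[(d)] $k$ is an isomorphism from $(\omega,<_u,a_u)$ to $(\ran(k),<,C\cap\ran(k))$.
\end{enumerate}
This is a conjunction of countably many requirements, each of which, if true, is verified by a finite initial segment of $(x,u,z,b,e,k)$. For example, one half of (c) says for each $n$ that either $e(n)\notin\omega_1^V$ or $k(m)=e(n)$ for some $m$. Add one more coordinate, whose $n$-th value is a length at which the $n$-th requirement is verified. We obtain a tree $S_i\in V$ such that, in $V$ and in every generic extension,
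\[
x\in p[S_i]\iff x\text{ has an $i$-certificate}.
\]

\claim{2} In $V$, $p[S_1]\subseteq X$ and $p[S_0]\cap X=\emptyset$.

\claimproof{2} Let $(u,z,b,e,k)$ be an $i$-certificate for $x$. By (b), $N=\ran(e)$ is good and includes $\ran(b)$. Let $\alpha=N\cap\omega_1$. Since $\alpha\in C$, clauses (c) and (d) say that $u$ codes the stem $C\cap(\alpha+1)$. Now apply Claim 1. \claimdone

\claim{3} $\Coll(\omega,\mu)$ forces that $p[S_0]\cup p[S_1]=\R$.

\claimproof{3} Let $g$ be generic and let $x\in\R^{V[g]}$. In $V[g]$ the set $C\cup\{\omega_1^V\}$ is a stem. Choose there a bijection $k\colon\omega\to\omega_1^V$, and let $u$ code the pullback of $(\omega_1^V,<,C)$ under $k$. Then $u\in\mathrm{St}$ in $V[g]$. By (\ref{total}) there are $i$, $z$ and $b$ with $(u,x,z,b)\in[T_i]$.

Pass to a further extension containing a surjection $e\colon\omega\to H$. There $(u,z,b,e,k)$ is an $i$-certificate for $x$, so $x\in p[S_i]$. By absoluteness, $x\in p[S_i]$ already holds in $V[g]$. \claimdone

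Since $\mu$ was arbitrary, $X$ is universally Baire by Lemma \ref{collapse}.
\end{proof}

In particular $A_C$ is universally Baire. The next lemma shows that its canonical extensions recognize no point of the club above $\omega_1^V$.

\begin{lemma}\label{stops}
Let $C$ be fast and let $g$ be generic for a poset $\QQ$. Suppose that $w\in\WO^{V[g]}$ and $|w|=\omega_1^V$. Then there is no $v$ with $(w,v)\in A_C^g$.
\end{lemma}

\begin{proof}
Suppose that $(w,v)\in A_C^g$. Take a tree $T\in V$ with $p[T]=A_C$ in $V$ and $(w,v)\in p[T]$ in $V[g]$. The set $A_C$ is contained in
\[
\{(w',v')\mid w'\notin\WO\ \text{ or }\ (w',v'\in\WO\text{ and }|w'|<|v'|)\},
\]
which is a Boolean combination of analytic sets. So by Lemma \ref{basic}, $v\in\WO$ and $\gamma=|v|>\omega_1^V$. Let $q\in g$ force that $p[\check T]$ contains a pair of codes for the ordinals $\omega_1^V$ and $\gamma$, in this order.

Work in $V$, and let $\theta$ be a sufficiently large regular cardinal. Choose a countable $N\prec H_\theta$ containing $\QQ,q,T,\gamma$, with collapse $\pi\colon N\to\bar N$ and $\alpha=N\cap\omega_1$, such that
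\[
\bar N\subseteq h_\alpha\quad\text{and}\quad C\setminus(\alpha+1)\subseteq E_\alpha.
\]
Let $\bar g\in V$ be $\pi(\QQ)$-generic over $\bar N$ with $\pi(q)\in\bar g$. Then $\bar N[\bar g]$ contains a pair $(\bar w,\bar v)\in p[\pi(T)]$ of codes for $\alpha$ and $\pi(\gamma)$. Since $p[\pi(T)]\subseteq p[T]=A_C$, we get
\[
\pi(\gamma)\in C\setminus(\alpha+1)\subseteq E_\alpha.
\]
But $\pi(\gamma)$ is a countable ordinal in $h_\alpha$. This contradicts the definition of $E_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fast clubs exist by Lemma \ref{pair}. Let $C$ be any fast club, and let $A=A_C$.

Since $A\in M[C]$ and $\R\subseteq M$, we have $L(A,\R)\subseteq M[C]$. So (1) follows from Lemma \ref{mainlemma}.

Since $C$ is unbounded, $\ER A=\R$. Together with Lemma \ref{stops}, this gives (2).

The game in (3) is the Solovay game for $C$. If it were determined, then Lemma \ref{codes}(2) would give $z\in K$ with $D_z\subseteq C$. By Lemma \ref{poset}(1) and genericity, there is $(c,y)\in G(C)$ such that $D_y$ consists of limit points of $D_z$. Then no isolated point of $D_z$ above $\max c$ belongs to $C$, a contradiction.

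For the last assertion, let $X\subseteq\R$ be nonempty. By CH we can write $X=\{x_\eta\mid\eta<\omega_1\}$. With a recursive pairing function on $\omega$, put
\[
Y=\{\omega\cdot\eta+\langle k,m\rangle\mid x_\eta(k)=m\}.
\]
Let $C_0,C_1$ be given by Lemma \ref{pair}. We have just seen that $A_{C_0}$ and $A_{C_1}$ satisfy (1)--(3). If $w_0$ codes the empty order, then $C_i=\{|v|\mid(w_0,v)\in A_{C_i}\}$. So $Y$, and hence $X$, is definable over $(H_{\omega_1},\in,A_{C_0},A_{C_1})$. That is, $X$ is projective in $A_{C_0}$ and $A_{C_1}$.
\end{proof}

\begin{cor}
Assume that there are infinitely many Woodin cardinals below a measurable cardinal. Then there is a transitive model of $\mathrm{ZFC}$ in which the following hold.
\begin{enumerate}
\item Some projectively closed class of universally Baire sets is not productive.
\item There is no largest projectively closed class of universally Baire sets.
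\end{enumerate}
\end{cor}

\begin{proof}
Work in the model of Theorem \ref{model}. For (1), take the sets of reals in $L(A,\R)$, where $A$ is given by Theorem \ref{main}. A largest projectively closed class would contain every such $A$, and therefore every set of reals. This is impossible, because universally Baire sets have the Baire property \cite{FMW}.
\end{proof}

\section{Questions}

By Theorem \ref{main}, a proof that universal Baireness of the projective sets implies projective absoluteness cannot relativize to an arbitrary predicate. The unrelativized question of \cite{FMW} is left open. A counterexample to it would have to violate projective uniformization, by Lemma \ref{unif}, and hence projective determinacy.

\begin{question}
If all projective sets are universally Baire, do they form a productive class? If the class of all universally Baire sets is closed under projections, is it productive?
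\end{question}

A guessing sequence bounds the order type of a countable hull in terms of its intersection with $\omega_1$. This is impossible if there is a measurable cardinal, since hulls can then be end-extended. On the other hand, by Theorem \ref{woodin}, there is no example at all when there is a proper class of Woodin cardinals.

\begin{question}
Can a projectively closed class of universally Baire sets fail to be productive when there is a measurable cardinal? When there is a Woodin cardinal?
\end{question}

\begin{thebibliography}{99}

\bibitem{AS} D. Asper\'o and R. Schindler, \emph{Martin's Maximum$^{++}$ implies Woodin's axiom $(*)$}, Ann. of Math. (2) 193 (2021), 793--835.

\bibitem{CJ} W. Chan and S. Jackson, \emph{The destruction of the axiom of determinacy by forcings on $\R$ when $\Theta$ is regular}, Israel J. Math. 241 (2021); arXiv:1903.07005.

\bibitem{FMW} Q. Feng, M. Magidor and W. H. Woodin, \emph{Universally Baire sets of reals}, in: Set Theory of the Continuum, MSRI Publ. 26, Springer, 1992, 203--242.

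\bibitem{Henle} J. M. Henle, \emph{Magidor-like and Radin-like forcing}, Ann. Pure Appl. Logic 25 (1983), 59--72.

\bibitem{IT} D. Ikegami and N. Trang, \emph{Preservation of AD via forcings}, arXiv:2304.00449.

\bibitem{Jackson} S. Jackson, \emph{Structural consequences of AD}, in: Handbook of Set Theory, Springer, 2010, 1753--1876.

\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Larson} P. B. Larson, \emph{The Stationary Tower: Notes on a Course by W. Hugh Woodin}, University Lecture Series 32, Amer. Math. Soc., 2004.

\bibitem{Mos} Y. N. Moschovakis, \emph{Descriptive Set Theory}, second edition, Amer. Math. Soc., 2009.

\bibitem{SW} R. Schindler and T. M. Wilson, \emph{The consistency strength of the perfect set property for universally Baire sets of reals}, J. Symb. Log. 87 (2022); arXiv:1807.02213.

\bibitem{SY} R. Schindler and T. Yasuda, \emph{Martin's Maximum$^{*,++}_{\mathfrak c}$ in $\mathbb{P}_{\max}$ extensions of strong models of determinacy}, arXiv:2404.12836.

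\bibitem{Steel} J. R. Steel, \emph{The derived model theorem}, in: Logic Colloquium 2006, Lecture Notes in Logic 32, Cambridge Univ. Press, 2009, 280--327.

\bibitem{Tanno} T. Tanno, \emph{Stationary tower forcings and universally Baire sets}, arXiv preprint, December 2023.

\bibitem{Wilson} T. M. Wilson, \emph{Universally Baire sets and generic absoluteness}, J. Symb. Log. 82 (2017), 1229--1251.

\bibitem{Woodin} W. H. Woodin, \emph{The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal}, second edition, de Gruyter, 2010.

\end{thebibliography}

\end{document}
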